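# The star colouring is not optimal: multicolour Ramsey numbers of loose paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P^k_\ell$ be the $k$-uniform loose path with $\ell$ edges. It has been conjectured that its $r$-colour Ramsey number satisfies $R(P^3_3;r)=r+6$ and, more generally, $R(P^k_3;r)=r+3k-3$. We disprove this for every $k\ge3$, by a margin linear in $r$. In particular, $R(P^3_3;r)\ge \frac65r-O(\log r)$. We also determine how the excess depends on $k$: for all $k\ge4$, all $\ell\ge3$ and all large $r$,
$$R(P^k_\ell;r)=\Big(1+2^{-k^{\Theta(k)}}\Big)\Big\lfloor\frac{\ell-1}2\Big\rfloor r .$$
The lower bound extends to every connected $k$-graph that is not a star. The upper bound uses Brouwer's fixed point theorem.

## 1. Introduction

For a $k$-uniform hypergraph (a *$k$-graph*) $F$, let $R(F;r)$ be the least $n$ such that every $r$-colouring of the edges of $K_n^{(k)}$ contains a monochromatic copy of $F$. The *loose path* $P^k_\ell$ has $\ell$ edges. Consecutive edges share exactly one vertex, and all other pairs of edges are disjoint. Throughout, $\ell\ge3$ and
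$$t=\lfloor(\ell-1)/2\rfloor .$$

Let $\tau(F)$ be the least size of a vertex set meeting all edges of $F$, so that $\tau(P^k_\ell)=t+1$. A *star* is a $k$-graph with $\tau=1$. The *star colouring* repeatedly removes $\tau(F)-1$ vertices and spends one colour on the edges meeting them. It gives $R(F;r)>(\tau(F)-1)r$. Spending the last colour on a clique instead gives $R(P^k_3;r)\ge r+3k-3$.

**Conjecture** (see [10] for $k=3$ and [13] in general). *For all $k\ge3$ and all $r$, $R(P^k_3;r)=r+3k-3$.*

### Previous results

The conjecture holds for $k=3$ and $r\le10$; see Polcyn [15] and the references there. For large $r$, the following upper bounds were known.

- For $P^3_3$, Łuczak and Polcyn proved $2r+O(\sqrt r)$ in [10]. Using their structure theorem for $P^3_3$-free 3-graphs [11], they improved this to $1.98r$ in [12]. Bohman and Zhu [2] obtained $1.531r$.
- Cao and Wang [3] recently extended the last bound to $R(P^3_\ell;r)\le1.531\,tr$.
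- For general $k$, the Turán numbers found by Füredi, Jiang and Seiver [7] give $R(P^k_\ell;r)\le(k+o(1))tr$; see also Dudek and Ruciński [4].
- Łuczak, Polcyn and Ruciński [13] proved $R(P^k_3;r)\le250r$ for every $k$.

To my knowledge, no lower bound better than $tr+O(1)$ was known for any $k\ge3$.

### New results

**Theorem 1.** *There is an absolute constant $\alpha>0$ such that, for all $k\ge4$, $\ell\ge3$ and $r\ge r_0(k,\ell)$,*
$$\Big(1+2^{-k^{k+2}}\Big)\,tr\ \le\ R(P^k_\ell;r)\ \le\ \Big(1+2^{-k^{\alpha k}}\Big)\,tr .$$
*The lower bound also holds for $k=3$. Moreover, for $k\ge4$ and $r\to\infty$,*
$$R(P^k_\ell;r)\le(1+\varepsilon_k+o(1))\,tr,\qquad\text{where }\ \varepsilon_k=\big(k^{1/(k-1)}-1\big)^{k-1}.$$

Thus the conjecture fails in every uniformity, but its relative error is doubly exponentially small in $k$. For $k=4,5,6$, the last bound replaces the coefficients $4,5,6$ by $1.203$, $1.061$ and $1.015$.

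The lower bound is not special to paths.

**Theorem 2.** *For every $k\ge3$ there is a positive integer $m\le2^{(k+1)k^k}$ such that every connected $k$-graph $F$ satisfies, for all $r$,*
$$R(F;r)>(\tau(F)-1)\big(r+\lfloor r/m\rfloor\big).$$

For example, this also refutes the value $r+5$ suggested in [2] for the "messy path" $\{abc,bcd,def\}$.

For triple systems we get much larger gains. Let $C=\{abc,cde,efa\}$ be the loose triangle. Gyárfás and Raeisi [8] placed $R(C;r)$ between $r+5$ and $3r+1$.

**Theorem 3.**

1. *$R(P^3_\ell;r)\ge\frac65tr-O_\ell(\log r)$.*
2. *$R(P^3_3;r)>r+6$ for every $r\ge276$.*
3. *$R(C;r)\ge(\frac32-o(1))r$.*

Sections 2 and 3 contain the constructions, and Sections 4–7 contain the upper bounds.

**Conventions.** In the constructions, colour classes may overlap; an edge with several colours keeps any one of them. In a digraph, $u$ *dominates* a set $S$ if $u\to v$ for all $v\in S$. Every vertex dominates the empty set. An *oriented graph* is a digraph without loops or directed 2-cycles.

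## 2. Beating the star colouring

Anbalagan, Huang, Lovett, Norin, Vetta and Wu [1] showed that there are digraphs of large girth in which every small set is dominated. We give a direct construction, because we need a bound on the size.

**Lemma 4.** *For $k\ge3$ there is a digraph $D$ on $m\le2^{(k+1)k^k}$ vertices with no directed cycle of length $1,\dots,k$, in which every set of at most $k-1$ vertices has a dominator.*

*Proof.* The vertices are the sequences $(A_0,\dots,A_k)$ of subsets of $[k^k]$ such that $|A_0|=1$ and, for $i\ge1$,
$$|A_i|\le(k-1)^i,\qquad A_0\cap A_i=\emptyset .$$
Put $u\to v$ if $A_i(v)\subseteq A_{i+1}(u)$ for all $0\le i<k$. A directed cycle of length $j\le k$ through $u$ would give $A_0(u)\subseteq A_j(u)$, which is impossible.

Given a set $S$ of at most $k-1$ vertices, put $A_{i+1}=\bigcup_{v\in S}A_i(v)$ for $0\le i<k$. Since $\sum_{i=1}^k(k-1)^i<k^k$, some singleton $A_0$ is disjoint from $A_1,\dots,A_k$. The resulting vertex dominates $S$. ∎

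*Proof of Theorem 2.* Take $D$ from Lemma 4. Put $N=\lfloor r/m\rfloor$ and $h=\tau(F)-1$. Take disjoint sets $V_u$, for $u\in V(D)\cup\{*\}$, each divided into groups $V_{u,1},\dots,V_{u,N}$ of size $h$. For $u\in V(D)$ let
$$Y_u=V_*\cup\bigcup_{v:\,u\to v}V_v .$$
For $u\in V(D)$ and $i\in[N]$, the colour $(u,i)$ consists of

- the $k$-sets that are contained in $Y_u$ and meet $V_{*,i}$, and
- the $k$-sets that are disjoint from $Y_u$ and meet $V_{u,i}$.

These two families are vertex-disjoint, and each has $\tau\le h$. As $F$ is connected, the colour contains no copy of $F$.

We check that every $k$-set $e$ is coloured. Let $S=\{v\in V(D):e\cap V_v\neq\emptyset\}$. If $e$ meets some $V_{*,i}$, then $|S|\le k-1$. So $S$ has a dominator $u$, and $e$ has colour $(u,i)$. If $e$ misses $V_*$, then $D[S]$ is nonempty and acyclic, so it has a sink $u$. Now $e$ meets $V_u$ and is disjoint from $Y_u$, so it has a colour $(u,i)$.

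We have used $mN$ colours on $h(m+1)N$ vertices. For each of the remaining $r-mN$ colours, add $h$ vertices as in the star colouring. This gives $h(r+N)$ vertices. ∎

For $k=2$ one may take $D$ to be a directed triangle. This recovers the decomposition of $K_n$ into about $3n/4$ forests of two stars, due to Pach, Saghafian and Schnider [14].

## 3. Triple systems

Following Łuczak and Polcyn [11], call a 3-graph *quasi-bipartite* if there is a family of disjoint pairs such that every edge consists of one of these pairs and a vertex lying in none of them. If two edges meet in exactly one vertex, it is the unpaired vertex of both. Hence a quasi-bipartite 3-graph contains neither $P^3_3$ nor $C$.

**Lemma 5.** *Let $G$ be a graph with $n$ vertices and maximum degree $\Delta$. The triples containing an edge of $G$ can be covered by $2(\Delta+1)\lceil\log_2n\rceil$ quasi-bipartite 3-graphs.*

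*Proof.* By Vizing's theorem, $G$ is a union of $\Delta+1$ matchings. Fix one of them, and label its edges and its unmatched vertices by distinct binary strings of length $\lceil\log_2n\rceil$. A matched vertex inherits the label of its edge. For each position $j$ and digit $b$, take the triples formed by a matching edge with $j$th digit $b$ and a vertex with $j$th digit $1-b$. ∎

*Proof of Theorem 3(1).* Take four disjoint sets
$$X=\mathbb Z_{3N},\quad A=\{a_i:i\in\mathbb Z_N\},\quad Y=\{y_i:i\in\mathbb Z_N\},\quad Z=\{z_i:i\in\mathbb Z_N\}.$$
The *index* of $a_i$, $y_i$ and $z_i$ is $i$, and the index of $x\in X$ is $x\bmod N$. Thus six vertices have each index. For $x\in X$ let $I_x=\{x+1,\dots,x+N\}$.

For each index $i$ we use five colours, each consisting of two stars. In the table, $(c;B)$ denotes all triples formed by $c$ and two vertices of $B$ whose indices differ from $i$.

| Number of colours | First star | Second star |
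|---|---|---|
| three, one for each $x\in X$ of index $i$ | $(x;\ (X\setminus I_x)\cup Z)$ | $(z_i;\ I_x\cup A\cup Y)$ |
| one | $(a_i;\ X\cup A\cup Y)$ | $(y_i;\ Z)$ |
| one | $(y_i;\ X\cup Y)$ | $(z_i;\ A\cup Z)$ |

The two stars of each colour are vertex-disjoint. We check that every triple $e$ with three distinct indices is coloured.

*Case $e\cap Z=\emptyset$.* If $e$ meets $A$, use the second row. Otherwise, if $e$ meets $Y$, use the third row. Otherwise $e\subseteq X$. Its three cyclic gaps sum to $3N$ and none equals $N$, so one exceeds $N$. If that gap starts at $x$, then $e\cap I_x=\emptyset$, and $e$ lies in the star centred at $x$.

*Case $e\cap Z=\{z_i\}$.* Suppose the other two vertices $x,x'$ lie in $X$. We cannot have both $x'\in I_x$ and $x\in I_{x'}$, so $e$ lies in the star centred at $x$ or at $x'$. Otherwise $e$ has at most one vertex in $X$. The three sets $I_x$ with $x$ of index $i$ partition $X$, so $e$ lies in a first-row star centred at $z_i$.

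*Case $|e\cap Z|\ge2$.* Use the first, second or third row according as the remaining vertex lies in $X$, in $Y$ or in $A\cup Z$.

Now replace each vertex by $t$ copies with the same index. A triple with three distinct indices gets the colour of its projection. Each monochromatic component has $\tau\le t$, so it contains no $P^3_\ell$. Every remaining triple contains two vertices of equal index, so Lemma 5 covers these triples with $O_\ell(\log N)$ further colours. We have used $5N+O_\ell(\log N)$ colours on $6tN$ vertices. ∎

*Proof of Theorem 3(2).* Take $t=1$ and $N=47$ above, and colour the remaining triples more economically. One colour suffices for all triples whose three indices are equal, since $P^3_3$ has seven vertices.

Split the pairs of vertices of index $i$ into five perfect matchings $M_{i,1},\dots,M_{i,5}$. Assign distinct 4-sets $F_i\subseteq[8]$ to the 47 indices. For $(a,b)\in[5]\times[8]$, take all triples formed by a pair from some $M_{i,a}$ with $b\in F_i$ and a vertex of some index $j$ with $b\notin F_j$. These 40 quasi-bipartite 3-graphs cover all triples with exactly two equal indices.

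We have used $235+1+40=276$ colours on $282$ vertices, so $R(P^3_3;276)>276+6$. Each further colour allows one more vertex. ∎

*Proof of Theorem 3(3).* Fix $\eta>0$ and let $n$ be large. Put $m=\lceil n^{1/4}\rceil$ and $N=\lceil n/m\rceil$. The vertex set is the union of the classes $V_a=\{a\}\times\mathbb Z_N$, for $a\in[m]$.

Assign each triple of $[m]$ independently and uniformly to one of its three pairs. Also choose $p=\lceil(2/3+\eta)m\rceil$ independent uniformly random bipartitions of $[m]$. By Chernoff's inequality, we may fix an outcome in which each pair is separated by at least as many bipartitions as it has assigned triples.

For each pair $ab$, match its assigned triples to distinct bipartitions separating $a$ from $b$. If $abc$ is matched to the $j$th bipartition, put the edge $ab$ into a graph $G_j$ and write $c_j(ab)=c$. Each $G_j$ is bipartite.

Fix an injection $\sigma:\binom{[m]}2\to[m^2]$. For $j\in[p]$ and $i\in\mathbb Z_N$, the *apexes* of the colour $(j,i)$ are the distinct vertices
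$$z_{ab}=\big(c_j(ab),\,i+\sigma(ab)\big),\qquad ab\in G_j .$$
This colour consists of the triples $\{x,y,z_{ab}\}$ where $ab\in G_j$, $x\in V_a$, $y\in V_b$, and neither $x$ nor $y$ is one of its apexes.

Suppose this colour contains $C$, and consider the three vertices of degree two in $C$. Any two of them lie in a common edge. At most one of them is an apex, since each edge has exactly one apex. At least one is an apex, since $G_j$ is bipartite. So they are $z_{ab}$, some $x\in V_a$ and some $y\in V_b$. But the only edge of this colour containing $x$ and $y$ also contains $z_{ab}$, a contradiction.

An uncoloured triple contains two vertices in the same class, or two vertices whose second coordinates are at cyclic distance at most $m^2$. Such pairs form a graph of maximum degree $O(n^{3/4})$. By Lemma 5, the total number of colours is $pN+O(n^{3/4}\log n)=(2/3+\eta+o(1))n$. ∎

## 4. From loose paths to layers

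Let $V$ be a set of $n$ vertices.

- A *block* is a set $B\subseteq V$ together with a *centre* $c(B)\in V$, which need not lie in $B$.
- The block $B$ *covers* a set $K$ if $c(B)\in K$ and $K\setminus\{c(B)\}\subseteq B$.
- A *layer* is a family of pairwise disjoint blocks. Blocks in different layers are regarded as different.

**Lemma 6.** *Fix $k\ge4$ and $\ell\ge3$. For every $P^k_\ell$-free $k$-graph $H$ on $n$ vertices, there are $t$ layers whose blocks cover all but $O(n^{k-5/4})$ edges of $H$.*

The first half of the proof is the delta-system method, as used in [7]. A *sunflower* is a family of sets whose pairwise intersections all equal one set, its *kernel*. We use the following theorem.

**Theorem** (Füredi [6]). *For all $k,s$ there is $\gamma>0$ such that every nonempty $k$-graph $H$ has a $k$-partite subgraph $H^*$, with parts $V_1,\dots,V_k$ and $|H^*|\ge\gamma|H|$, that has the following property. Write $e_J=e\cap\bigcup_{j\in J}V_j$. There is a family $\mathcal J$ of proper subsets of $[k]$, closed under intersection, such that for every $e\in H^*$*
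$$\{e\cap f:f\in H^*,\ f\ne e\}=\{e_J:J\in\mathcal J\},$$
*and each of these sets is the kernel of a sunflower with $s$ edges in $H^*$.*

*Proof of Lemma 6.* Put $s=2k\ell$. Let $G$ be the graph of all pairs that are kernels of sunflowers with $s$ edges in $H$. A path with $\ell$ edges in $G$ would extend greedily to a copy of $P^k_\ell$ in $H$. So $G$ has no such path, and its degrees sum to $O(n)$. Call $e\in H$ *centred at* $c\in e$ if $e\setminus\{c\}\subseteq N_G(c)$.

We first show that only $O(n^{k-2})$ edges are not centred at any vertex. Apply Füredi's theorem to these edges, and suppose that $|H^*|>\binom n{k-2}$. Every $(k-2)$-set $J\subseteq[k]$ lies in a member of $\mathcal J$, since otherwise $e\mapsto e_J$ would be injective. Let
$$I=\{i:[k]\setminus\{i\}\notin\mathcal J\}.$$
Then $[k]\setminus\{i,j\}\in\mathcal J$ for all distinct $i,j\in I$. Taking intersections, we see that $\mathcal J$ contains every proper subset $J$ of $[k]$ with $|I\setminus J|\ne1$.

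If $|I|\ne2$, there is an $i$ such that all pairs containing $i$ belong to $\mathcal J$. Indeed, take $i\in I$ if $|I|=1$, take $i\notin I$ if $|I|=3$, and take any $i$ otherwise. Then the edges of $H^*$ are centred, a contradiction.

If $|I|=2$, take distinct $i,j\notin I$. Then $\{i\}$, $\{j\}$ and $\{i,j\}$ belong to $\mathcal J$. So the pairs $e_{\{i,j\}}$, for $e\in H^*$, form a subgraph of $G$ with minimum degree at least $s$. This subgraph contains a path with $\ell$ edges, again a contradiction.

Now let $W$ be the set of vertices of degree at least $n^{3/4}$ in $G$, so that $|W|=O(n^{1/4})$. The number of edges centred outside $W$ is at most
$$\sum_{c\notin W}\deg_G(c)^{k-1}=O\big(n^{1+3(k-2)/4}\big)=O(n^{k-5/4}).$$

Define a graph $\Gamma$ on $W$ by joining two vertices if they have at least $2\ell$ common neighbours in $G$. A path $c_0\dots c_t$ in $\Gamma$ would extend greedily to a path $x_0c_0x_1\dots c_tx_{t+1}$ in $G$, which has $2t+2\ge\ell$ edges. So $\Gamma$ has no path on $t+1$ vertices. Hence it is $(t-1)$-degenerate, and therefore $t$-colourable.

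Let $X$ consist of all common $G$-neighbours of pairs of vertices that are nonadjacent in $\Gamma$. Then $|X|=O(n^{1/2})$. For $c\in W$, take the block $N_G(c)\setminus X$ with centre $c$. Each colour class of $\Gamma$ gives a layer. An edge centred at $c\in W$ is covered unless another of its vertices lies in $X$. There are at most $|W||X|n^{k-2}=O(n^{k-5/4})$ such edges. ∎

A *near-cover* is a sequence of systems of $q=q(n)$ layers on $n$ vertices, with $n\to\infty$, whose blocks cover all but $o(n^k)$ of the $k$-sets. Here $k$ is fixed. The next two sections bound $q$ from below.

## 5. A first upper bound

**Lemma 7.** *Let $f_1,\dots,f_p$ be continuous real functions on the box $\prod_{i=1}^p[0,a_i]$. There is a point $w$ of the box such that, for every $i$,*
$$w_i>0\ \Rightarrow\ f_i(w)\ge0,\qquad\quad w_i<a_i\ \Rightarrow\ f_i(w)\le0 .$$

*Proof.* Apply Brouwer's fixed point theorem to the map whose $i$th coordinate is $\min\{a_i,\max\{0,w_i+f_i(w)\}\}$. ∎

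**Proposition 8.** *For $k\ge3$, every near-cover satisfies $n\le(1+\varepsilon_k+o(1))q$.*

*Proof.* We may assume that $n-q=\Omega(n)$. Let $\theta=k^{-1/(k-1)}>1/2$, so that
$$k\theta^{k-1}=1,\qquad k(1-\theta)^{k-1}=\varepsilon_k .$$
For $w\in[0,1]^V$, write $w(B)=\sum_{v\in B}w_v$ and $\nu=w(V)$. Apply Lemma 7 to
$$f_v(w)=\theta\nu+1-\max_{B:\,c(B)=v}w(B),$$
where an empty maximum is $0$, and fix the resulting point $w$.

Call $B$ *large* if $w(B)\ge\theta\nu+1$. Each layer has at most one large block, and each $v$ with $w_v<1$ is the centre of a large block. Therefore
$$n-\nu\le\sum_{B\text{ large}}(1-w_{c(B)})\le q .$$
In particular, $\nu=\Omega(n)$.

Choose $k$ vertices independently, each with distribution $(w_v/\nu)_{v\in V}$. Every outcome has probability $O(n^{-k})$, so with probability $1-o(1)$ they form a covered $k$-set. Writing $p_B=w(B)/\nu$, the union bound gives $\nu-o(n)\le\sum_Bk\,w_{c(B)}p_B^{k-1}$. Hence
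$$n-o(n)\le\sum_B\Big(k\,w_{c(B)}p_B^{k-1}+(1-w_{c(B)})\mathbf 1_{B\text{ large}}\Big).$$

A block with $p_B<\theta$ contributes at most $kp_B^{k-1}$ to this sum. A block with $p_B\ge\theta$ contributes at most $1+o(1)$, because $w_{c(B)}>0$ forces $p_B\le\theta+1/\nu$.

In each layer the numbers $p_B$ sum to at most $1$. So a layer containing a block with $p_B\ge\theta$ contributes at most $1+k(1-\theta)^{k-1}+o(1)$. By convexity, any other layer contributes at most $k\theta^{k-1}+k(1-\theta)^{k-1}$. Both bounds are $1+\varepsilon_k+o(1)$. ∎

## 6. The doubly exponential upper bound

**Proposition 9.** *Let $d=\lfloor k/64\rfloor\ge16$ and $\delta=2^{-d^d}$. Every near-cover satisfies $q>(1-\delta)n$ for all large $n$.*

The proof shows that an efficient near-cover resembles the construction of Section 2. A fixed point argument, now with weights on small sets, attaches a main block to many of the vertices. These blocks define a digraph that has few short cycles outside an exceptional set. In such a digraph we can find small sets with very few dominators. A union of sixteen suitable random sets is then likely to be uncovered.

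We begin with the statement about digraphs. Its proof uses Erdős's halving argument [5] and the device of taking a power of a digraph, as in [1].

**Lemma 10.** *Let $d\ge16$ and $s\ge1$ be integers. Let $D$ be an oriented graph on a set $W$ with $|W|\le s2^{d^d}$. Suppose that $Z\subseteq W$, that $|Z|\le4ds$, and that $D-Z$ has no directed cycle of length at most $2d$. Then there is a random set $S\subseteq W$ such that*

- *$S$ always has at most $2d$ elements and at most $s$ dominators, and*
- *$\Pr(v\in S)\le13/s$ for every $v\in W$.*

*Proof.* We first claim that every $W'\subseteq W\setminus Z$ contains a set of at most $d$ vertices with at most $s$ dominators in $W'$.

Suppose not. Define $D^*$ on $W'$ by putting an arc from $u$ to $v$ when $D[W']$ has a directed walk of length exactly $d$ from $u$ to $v$. By the assumption on cycles, $D^*$ is an oriented graph.

Every nonempty oriented graph has a vertex whose in-degree is less than half the number of vertices. Start with the empty set. Repeatedly add such a vertex from the subgraph of $D^*$ induced by the current dominators, stopping if there are none. After at most $d^d$ steps we obtain a set $S_0$ with at most $|W'|2^{-d^d}\le s$ dominators in $D^*$.

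For $i=1,\dots,d-1$, split $S_{i-1}$ into at most $d^{d-i}$ sets of size at most $d$. Choose a $D$-dominator in $W'$ for each of them, and let $S_i$ be the set of chosen vertices. Then $|S_{d-1}|\le d$, so $S_{d-1}$ has more than $s$ dominators in $D[W']$. Each of these dominates $S_0$ in $D^*$. This contradiction proves the claim.

Using the claim, choose sets $R_1,\dots,R_s$ of size at most $d$ in turn, so that $R_i$ is contained in $W\setminus(Z\cup R_1\cup\dots\cup R_{i-1})$ and has at most $s$ dominators there. Each $R_i$ has at most $s+4ds+ds=(5d+1)s$ dominators in $W$. Start with $S=R_i$ for a uniformly random $i$. The sets $R_i$ are disjoint, so a given vertex is chosen at this stage with probability at most $1/s$.

While the set $Y$ of dominators of $S$ has more than $s$ elements, do the following. By Markov's inequality, at least $|Y|/3$ vertices of $D[Y]$ have in-degree at most $3|Y|/4$ in $D[Y]$. Add one of them to $S$, uniformly at random.

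Each step multiplies $|Y|$ by at most $3/4$. Since $(3/4)^d(5d+1)\le1$, there are at most $d$ steps. In any step, a given vertex is added with conditional probability at most $3/|Y|$. Along any run of the process, these bounds sum to at most $\frac3s\sum_{j\ge0}(3/4)^j=12/s$. ∎

*Proof of Proposition 9.* Suppose that $q\le(1-\delta)n$ for infinitely many $n$, and consider only these $n$. Fix an integer $M$ that is large in terms of $k$, and then a constant $L$ that is large in terms of $M$. Implied constants may depend on $k$, $M$ and $L$.

**Step 0. Almost all smaller sets are covered.** Let $K$ be an uncovered $j$-set, where $2\le j\le k$, and let $x\in K$. The vertex $x$ lies in at most $q$ blocks. So at least $\delta n-k$ vertices outside $K$ are not the centre of any block containing $x$. Adding any $k-j$ of them to $K$ gives an uncovered $k$-set. Double counting shows that
$$\text{for }2\le j\le k,\text{ only }o(n^j)\text{ sets of size }j\text{ are uncovered.}\tag{1}$$

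**Step 1. The fixed point.** Let $\mathcal K$ be the family of nonempty sets of at most $2d$ vertices. Consider weights $w_K\in[0,Ln^{1-|K|}]$ for $K\in\mathcal K$, and put
$$\nu=\sum_Kw_K,\qquad\rho(v)=\sum_{K\ni v}w_K,\qquad\varphi(B)=\max\Big\{0,\ \sum_{K\subseteq B}w_K-\frac\nu2\Big\}.$$
Let $b_K=2$ if $|K|\le2$, and $b_K=1$ otherwise. Apply Lemma 7 to
$$f_K(w)=\min\Big\{b_K-\max_{v\in K}\rho(v),\ \ 1-\sum_{B\text{ covers }K}\varphi(B)\Big\},$$
and fix the resulting weights. Call $K$ *full* if $w_K=Ln^{1-|K|}$. Then:

**(a)** If $w_K>0$, then $\rho(v)\le b_K$ for all $v\in K$, and $\sum_{B\text{ covers }K}\varphi(B)\le1$.

**(b)** If $\rho(v)<b_K$ for all $v\in K$ and $\sum_{B\text{ covers }K}\varphi(B)<1$, then $K$ is full.

By (a), $\rho(v)\le2$ for every $v$. Hence $\nu\le2n$, no singleton is full, and
$$\text{there are at most }2n^j/L\text{ full sets of size }j.\tag{2}$$

Let $Z_1=\{v:\rho(v)\ge1\}$ and $Z_2=\{v:\rho(v)=2\}$. By (a), every set of positive weight that meets $Z_2$ has size at most two. Summing $\rho$ over $Z_1$ and over $Z_2$ gives
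$$|Z_1|\le2d\nu,\qquad|Z_2|\le\nu .$$

Call a block $B$ *major* if $\varphi(B)>0$. Each layer has at most one major block. If $v\notin Z_2$, then (b) applied to $\{v\}$ gives $\sum_{c(B)=v}\varphi(B)\ge1$, so $v$ is the centre of a major block. Thus $n-|Z_2|\le q$, and therefore
$$\nu\ge\delta n .$$

Let $U$ be the set of vertices $u\notin Z_2$ that are the centre of exactly one major block. Denote that block by $B_u$ and call it a *main block*. By the previous paragraph, $\varphi(B_u)\ge1$. Counting major blocks gives
$$|U|+2(n-|Z_2|-|U|)\le q,$$
so $|U|\ge2n-q-2\nu\ge q-2\nu$. The main blocks lie in different layers, and hence
$$\text{at most }2\nu\text{ layers contain no main block.}\tag{3}$$

Define a digraph $D$ on $U$ by putting $u\to v$ if $v\ne u$ and $v\notin B_u$. No major block covers the vertex set of a directed cycle of $D$, because $B_u$ misses the successor of $u$. So (b) gives:

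**(c)** The vertex set of every directed 2-cycle of $D$ is full. So is the vertex set of every directed cycle of length at most $2d$ in $D-Z_1$.

**Step 2. Extending a set.** For $X\subseteq V$, put $A(X)=\{u\in U:B_u\cap X=\emptyset\}$.

*Claim. For each $K\in\mathcal K$ there is a random set $S\subseteq A(K)$ that always satisfies $|S|\le2d$ and $|A(K\cup S)|\le3\nu$, and such that, for all $v\in V$ and $S_0\subseteq V$,*
$$\Pr(v\in S)\le26/\nu,\qquad\Pr(S=S_0)\le2(M/n)^{|S_0|}.$$

To prove the claim, call an $M$-set $Q\subseteq V$ *good* if

1. $Q$ contains no full set;
2. $|Q\cap Z_1|\le4d\nu M/n$;
3. every $S\subseteq Q$ with $|S|\le2d$ satisfies
$$|A(K\cup S)\cap(Q\setminus S)|\ge\Big(\frac{|A(K\cup S)|}n-\delta\Big)M .$$

Sample $Q$ as a uniformly random sequence of $M$ distinct vertices. By (2), the first condition fails with probability at most $4dM^{2d}/L$. Since $|Z_1|\le2d\nu$ and $\nu\ge\delta n$, Hoeffding's inequality for sampling without replacement shows that the second fails with probability at most $e^{-\delta^2M}$.

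For the third condition, fix the positions of $S$ in the sequence, in one of at most $(M+1)^{2d}$ ways, and condition on the vertices in those positions. Then $Q\setminus S$ is a uniformly random subset of $V\setminus S$ of size $M-|S|$. The left side has mean at least $M|A(K\cup S)|/n-2d-o(1)$. By Hoeffding's inequality, the required bound fails with probability at most $e^{-\delta^2M}$.

By the choice of $M$ and $L$, at least half of all $M$-sets are therefore good.

Choose a good $Q$ uniformly at random, and put
$$s=\lceil\nu M/n\rceil,\qquad W=Q\cap A(K),\qquad Z=W\cap Z_1 .$$
Then $|W|\le M\le s/\delta$ and $|Z|\le4ds$. By (c) and the first condition, Lemma 10 applies to $D[W]$. Let $S$ be the random set it provides.

Every vertex of $A(K\cup S)\cap(Q\setminus S)$ lies in $W$ and dominates $S$, so there are at most $s$ such vertices. The third condition now gives
$$|A(K\cup S)|\le(s/M+\delta)n\le\nu+n/M+\delta n\le3\nu .$$
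Also $\Pr(v\in S)\le(2M/n)(13/s)\le26/\nu$, and $\Pr(S=S_0)\le\Pr(S_0\subseteq Q)\le2(M/n)^{|S_0|}$. This proves the claim.

**Step 3. Sixteen samples.** Choose $K\in\mathcal K$ with probability $w_K/\nu$. Then choose $S$ as in the claim, and put $T=K\cup S$. We have $1\le|T|\le4d$ and, for all $v$ and $T_0$,
$$\Pr(v\in T)\le28/\nu,\qquad\Pr(T=T_0)=O(n^{-|T_0|}).\tag{4}$$
The second bound holds because $w_K/\nu=O(n^{-|K|})$ and $T_0$ can be written as $K\cup S$ in only $O(1)$ ways.

Every outcome $T$ has the following two properties.

**(d)** *Every block $B$ covering $T$ has $\varphi(B)\le1$, and at most one main block covers $T$.*

Indeed, let $B$ be a major block covering $T$. If its centre $u$ were in $S\setminus K$, we would have $B=B_u$ and $K\subseteq B_u$, contradicting $u\in A(K)$. So its centre is in $K$, and $B$ covers $K$. Both statements now follow from (a), since main blocks have $\varphi\ge1$.

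**(e)** *At most $5\nu$ blocks that are not main contain $T$.*

Indeed, each layer has at most one block containing $T$. If this block lies in the layer of $B_u$ and differs from $B_u$, then $u\in A(T)$. This accounts for at most $3\nu$ layers. By (3), at most $2\nu$ further layers contain no main block.

Now take independent copies $T_1,\dots,T_{16}$ of $T$. Their union has at most $64d\le k$ elements. By (4), they are pairwise disjoint with probability $1-o(1)$, and their union equals any given set $X$ with probability $O(n^{-|X|})$. By (1), the union is covered with probability $1-o(1)$. The centre of a covering block lies in one of the $T_i$. By symmetry, the event
$$E=\{\text{some block covers }T_1\text{ and contains }T_2,\dots,T_{16}\}$$
has probability at least $1/16-o(1)$.

We now bound this probability from above. By (d), only blocks with $\varphi(B)\le1$ can witness $E$. Any such block satisfies
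$$\Pr(T\subseteq B)\le\Pr(K\subseteq B)\le p,\qquad\text{where }p=\tfrac12+\tfrac1\nu .$$
Conditioning on $T_1$ and using (d), the probability that a main block witnesses $E$ is at most $p^{15}$.

For the other blocks, condition on $T_2$. By (e), there are at most $5\nu$ candidates. A candidate witnesses $E$ only if its centre lies in $T_1$ and it contains $T_3,\dots,T_{16}$. By (4), each candidate does so with probability at most $(28/\nu)p^{14}$. Altogether,
$$\Pr(E)\le p^{15}+140p^{14}\le\frac{141}{2^{14}}+o(1)<\frac1{100},$$
a contradiction. ∎

## 7. Proof of Theorem 1, and remarks

*Proof of Theorem 1.* For the lower bound, apply Theorem 2 to $P^k_\ell$, which has $\tau=t+1$. If $r\ge m$, then $\lfloor r/m\rfloor\ge r/(2m)\ge2^{-k^{k+2}}r$.

For the upper bounds, let $k\ge4$ and $n=R(P^k_\ell;r)-1$, so that $n\ge tr$. Take an $r$-colouring of $K_n^{(k)}$ with no monochromatic $P^k_\ell$, and apply Lemma 6 to each colour. We obtain $q=tr$ layers that leave $O(rn^{k-5/4})=o(n^k)$ of the $k$-sets uncovered. As $r\to\infty$, these systems form a near-cover. Proposition 8 gives $n\le(1+\varepsilon_k+o(1))tr$.

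If $k\ge1024$, put $d=\lfloor k/64\rfloor$. Proposition 9 gives $R(P^k_\ell;r)\le(1+2^{1-d^d})tr$ for large $r$. Since $d\ge k/128$ and $d\ge k^{1/3}$, we have $d^d\ge k^{k/384}$. This gives the stated bound once $\alpha$ is small enough.

If $4\le k<1024$, then $\varepsilon_k\le(4^{1/3}-1)^3<1/4$. So it suffices to take $\alpha$ small enough that also $k^{\alpha k}\le2$ in this range. ∎

**A connected version of Kneser's problem.** Lovász [9] proved that $n-2k+2$ colours are needed to colour $K_n^{(k)}$ so that every colour class is intersecting. Suppose we require only that every monochromatic *component* be intersecting. Such colourings have no monochromatic $P^k_3$, and the colouring of Section 2 with $h=1$ is one of them. So, for $k\ge4$ and large $n$, the least number of colours is
$$\big(1-2^{-k^{\Theta(k)}}\big)n .$$
The same estimate holds for the least number of star forests into which $K_n^{(k)}$ can be decomposed.

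**What remains open.** I have not shown that $R(P^k_\ell;r)/r$ converges as $r\to\infty$. For $k=3$, the upper bound of [2, 3] is not improved here. Combined with Theorem 3, it places every limit point of $R(P^3_\ell;r)/(tr)$ between $6/5$ and $1.531$.
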